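# Sharp Rates for Exponential Family Trend Filtering on Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Kullback–Leibler (KL) rate of penalized likelihood trend filtering of order $k$ on a $d$-dimensional lattice with $n$ sites. Let $\alpha=(k+1)/d$. For $\alpha>1/2$, Sadhanala, Bassett, Sharpnack and McDonald proved the rate $n^{-1/2}$, up to logarithms, and suspected that it could be improved. Under their assumptions we prove the minimax rate $n^{-2\alpha/(2\alpha+1)}$ for every exponential family. The result has no logarithmic factor and needs neither a curvature condition nor a null space penalty. For $\alpha\le1/2$ we obtain $n^{-\alpha}\log n$ and show that, in general, no tuning removes the logarithm. We also quantify the effect of heteroskedasticity. If it is unrestricted and $\alpha<1$, the Poisson minimax rate is $(\log n)^{-1/(1-\alpha)}$, and the penalized estimator attains it.

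## 1 Introduction

Counts, binary labels and waiting times recorded on a grid are naturally modeled by exponential families. Let $y_1,\dots,y_n$ be independent observations on the lattice $[N]^d$, $n=N^d$, where $y_i$ has density
$$\exp\{y_i\theta_i^*-\psi(\theta_i^*)\}\tag{1}$$
with respect to a nondegenerate base measure. Each $\theta_i^*$ is interior to $\Theta=\{\psi<\infty\}$. The goal is to estimate $\theta^*$ when its differences of order $k+1$ are small in $\ell_1$.

Sadhanala, Bassett, Sharpnack and McDonald (2022), henceforth SBSM, analyzed the penalized maximum likelihood estimator (MLE) for this problem. The difficulty is that $\psi''$ can be arbitrarily small, so the KL loss does not control squared error. Their Theorem 1 and Corollary 1.1 match the Gaussian rate, up to logarithms, when $\alpha=(k+1)/d\le1/2$. They leave a polynomial gap when $\alpha>1/2$, a range containing all univariate problems and all two- and three-dimensional problems with $k\ge1$. This paper closes the gap.

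**Notation.** Assume $N\ge k+3$. The matrix $D$ has one row for each run of $k+2$ consecutive sites parallel to an axis, and that row computes the difference of order $k+1$. Its null space $\mathcal N$ consists of the polynomials of degree at most $k$ in each variable, and $P_{\mathcal N}$ is the orthogonal projection onto $\mathcal N$. We write $\|\cdot\|_n=n^{-1/2}\|\cdot\|_2$ and use $\odot$ for the entrywise product. Constants $c,C>0$ depend only on $k,d$ in finite-sample statements. In asymptotic statements they may also depend on the family and on the other quantities held fixed.

### 1.1 Estimator

We study
$$\hat\theta=\operatorname*{argmin}_\theta\ \sum_{i=1}^n\{\psi(\theta_i)-y_i\theta_i\}+\tau(\theta),\qquad \tau(\theta)=\lambda\|D\theta\|_1+\lambda'\|P_{\mathcal N}\theta\|_n.\tag{2}$$
This is the estimator of SBSM, whose tuning parameters are $\lambda_1=\lambda/n$ and $\lambda_2=\lambda'/n^{3/2}$. Taking $\lambda'=0$ gives the ordinary MLE trend filter.

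### 1.2 Properties of exponential families

Put $\epsilon_i=y_i-\psi'(\theta_i^*)$, $\sigma_i^2=\psi''(\theta_i^*)$, and
$$K_i(s)=\psi(\theta_i^*+s)-\psi(\theta_i^*)-s\psi'(\theta_i^*)=\log Ee^{s\epsilon_i}.\tag{3}$$
Then $K(\delta):=\sum_iK_i(\delta_i)=\mathrm{KL}(\theta^*\,\|\,\theta^*+\delta)$. Thus the loss is the cumulant generating function of the noise, and the noise is small wherever the loss is flat. We use this in place of strong convexity. Write $\overline{\mathrm{KL}}=\mathrm{KL}/n$.

Let $\omega>0$ satisfy
$$K_i(s)\le\omega^2s^2/2\qquad\text{for all }i\text{ and }|s|<1/\omega.\tag{4}$$
Such an $\omega$ always exists, and $\sigma_i\le\omega$. In terms of the sub-exponential parameters of SBSM, one can take $\omega=\|\nu\|_\infty\vee\|b\|_\infty$. They call the heteroskedasticity *mild* if $\omega$ stays bounded as $n$ grows.

We use three classes with the canonical scaling of $\|D\theta\|_1$:

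- $\mathcal T(L)$ contains the parameters with $\|D\theta\|_1\le Ln^{1-\alpha}$ and $\|P_{\mathcal N}\theta\|_n\le L$.
- $\mathcal T(L,\omega)$ contains the members of $\mathcal T(L)$ that satisfy (4).
- $\mathcal T_I(L)=\{\theta\in I^n:\|D\theta\|_1\le Ln^{1-\alpha}\}$, where $I\subset\operatorname{int}\Theta$ is a compact interval of positive length.

Each $\mathcal T_I(L)$ lies in some $\mathcal T(L',\omega)$ with $L',\omega$ independent of $n$.

An estimator *attains* the rate $a_n$ on a class if its $\overline{\mathrm{KL}}$ loss is at most $Ca_n$ with probability tending to one, uniformly over the class. We call $a_n$ a *lower bound* if, for large $n$, every estimator has loss at least $ca_n$ with probability at least $1/2$ at some member of the class. A lower bound that is attained is the *minimax rate*.

### 1.3 Summary of contributions

1. For $\alpha>1/2$ we prove a finite-sample KL bound with no curvature assumption. Its leading term depends on an average of the $\sigma_i$, rather than their maximum (Theorem 1).
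2. Under mild heteroskedasticity we obtain the rates in Table 1, also when $\lambda'=0$ (Theorem 2).
3. We find the minimax rate on $\mathcal T_I(L)$ for every family and all $k,d$ (Theorem 4). Together with Theorem 5, this shows that none of the rates in Theorem 2 can be improved as a statement about all families.
4. For the Poisson family, the heteroskedasticity condition can be dropped from Theorem 2 if and only if $\alpha\ge1$. We find the minimax rate without it for every $\alpha$ (Section 2.3).

**Table 1.** Rates for $\overline{\mathrm{KL}}$. The two middle columns concern (2) on $\mathcal T(L,\omega)$.

| Regime | SBSM | Theorem 2 | Minimax on $\mathcal T_I(L)$ |
|---|---|---|---|
| $\alpha<1/2$ | $n^{-\alpha}\log n$ | $n^{-\alpha}\log n$ | $(\log n/n)^\alpha$ |
| $\alpha=1/2$ | $n^{-1/2}\log^{3/2}n$ | $n^{-1/2}\log n$ | $(\log n/n)^{1/2}$ |
| $\alpha>1/2$ | $n^{-1/2}$, up to logarithms | $n^{-2\alpha/(2\alpha+1)}$ | $n^{-2\alpha/(2\alpha+1)}$ |

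### 1.4 Related work

For squared error and sub-Gaussian noise, the univariate rate goes back to Mammen and van de Geer (1997) and Tibshirani (2014). Lattices were treated by Hütter and Rigollet (2016), Wang et al. (2016), and, for all $k,d$, Sadhanala et al. (2021). These lattice bounds are optimal up to logarithms. To our knowledge, the logarithm-free bound for trend filtering with $d\ge2$ and $\alpha>1/2$ is new even for Gaussian data. For Gaussian data with $k=0$ and $d=2$, Zhang (2026) gives finer results with tuning as small as $\log^{3/4}n$, using an estimate of Ding and Wirth.

Beyond the Gaussian case, the closest work is SBSM. They also reach $n^{-2\alpha/(2\alpha+1)}$, up to logarithms, when both the parameter and the estimator are constrained to have curvature bounded below. Van de Geer (2020) treats bounded logistic signals with $k=0$ and $d=1$ without constraining the estimator, using localization by convexity, as we do. Ren et al. (2026) obtain the univariate rate for box-constrained trend filtering in distributional regression. Quadratic-linear losses like the one in our proof appear in Madrid Padilla and Chatterjee (2021).

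Our analytic tools are lattice versions of classical ones, which we prove in the form needed. Endpoint Sobolev inequalities with only pure derivatives go back to Besov and Il'in (1969) and Solonnikov (1972). See Chatterjee and Goswami (2021) for the lattice case $k=0$. The entropy bound combines the adaptive approximation of Birman and Solomyak (1967), Rozenblum's (1972) use of Besicovitch covers, and Temlyakov's (1998) passage from subspaces to nets. We also use a basis of the kind constructed by Alpert (1993).

## 2 Penalized MLE

### 2.1 Error bounds for the penalized MLE

For $\alpha>1/2$, define
$$p=\max\Big\{2,\frac2{2\alpha-1}\Big\},\qquad\bar\sigma=\Big(\frac1n\sum_i\sigma_i^p\Big)^{1/p}.$$

**Theorem 1.** *Let $\alpha>1/2$. There is $C_0=C_0(k,d)$ such that the following holds for every family, every $\theta^*$ and every $t\ge\log n$. If $\lambda\ge C_0\omega t^4n^{(\alpha-1)_+}$ and $\lambda'\ge C_0\omega t^4$, then with probability at least $1-4e^{-t}$,*
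$$\mathrm{KL}(\theta^*\|\hat\theta)+\tau(\hat\theta-\theta^*)\le4\tau(\theta^*)+C_0\Big\{n\Big(\frac{\bar\sigma}{\lambda}\Big)^{2/(2\alpha-1)}+t\Big\}.$$

The proof is in Appendix B.1. In all our upper bounds for (2), the minimizer exists and is unique on the stated event. Balancing the terms gives the next result, in which $L$, $\bar\sigma$ and $\omega$ may depend on $n$.

**Corollary 1.1.** *Let $\alpha>1/2$ and $\|D\theta^*\|_1\le Ln^{1-\alpha}$. Take*
$$\lambda'=C_0\omega\log^4n,\qquad\lambda=\max\big\{L^{-1}n^{\alpha-1}(\bar\sigma^2L^2n)^{1/(2\alpha+1)},\ \lambda'n^{(\alpha-1)_+}\big\}.$$
*With probability at least $1-4/n$,*
$$\overline{\mathrm{KL}}(\theta^*\|\hat\theta)\le C\Big[(\bar\sigma L)^{\frac2{2\alpha+1}}n^{-\frac{2\alpha}{2\alpha+1}}+\omega\log^4n\Big(\frac L{n^{\alpha\wedge1}}+\frac{\|P_{\mathcal N}\theta^*\|_n}n\Big)+\frac{\log n}n\Big].$$

Since $\alpha\wedge1>2\alpha/(2\alpha+1)$, the largest variance can grow like a small power of $n$ without changing the rate, provided $\bar\sigma$ stays bounded. The corollary also covers vanishing curvature. In the degenerate Poisson example of SBSM, $\theta_i^*\equiv-2\log n$, Theorem 1 gives $O(n^{-1}\log^5n)$ for large $\lambda$.

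For $\alpha\le1/2$ the penalty alone controls the noise. The next bound has the same rate as that of SBSM for $\alpha<1/2$, and saves a factor $\sqrt{\log n}$ at $\alpha=1/2$. It is proved in Appendix B.2.

**Proposition 1.** *Let $\alpha\le1/2$ and $t\ge\log n$. There is $C_0=C_0(k,d)$ such that, if $\lambda\ge C_0\omega t$ and $\lambda'\ge C_0\omega(\sqrt{nt}+t)$, then $\mathrm{KL}(\theta^*\|\hat\theta)\le4\tau(\theta^*)$ with probability at least $1-e^{-t}$.*

### 2.2 Error bounds with canonical scaling

Set
$$r_n=\begin{cases}n^{-\alpha}\log n,&\alpha\le1/2,\\ n^{-2\alpha/(2\alpha+1)},&\alpha>1/2.\end{cases}$$

**Theorem 2.** *Fix a family and $k,d,L,\omega$. Let $\lambda=c_0n^\alpha r_n$ and $0\le\lambda'\le nr_n$. Here $c_0$ is any positive constant if $\alpha>1/2$, and $c_0\ge C(k,d)\,\omega$ otherwise. For all large $n$ and every $\theta^*\in\mathcal T(L,\omega)$, with probability at least $1-4/n$,*
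$$\overline{\mathrm{KL}}(\theta^*\|\hat\theta)\le Cr_n.$$

The proof is in Appendix B.3. When $\alpha<1$, members of this class can have entries of order $n^{1-\alpha}$, so the curvature can be extremely small. The theorem allows $\lambda'=0$. This is consistent with the degenerate Poisson example that motivated the null space penalty, because $\|P_{\mathcal N}\theta^*\|_n$ diverges there.

### 2.3 Unrestricted heteroskedasticity

If $\alpha\ge1$, Lemmas 1 and 2 below give $\|\theta\|_\infty\le CL$ on $\mathcal T(L)$. This makes (4) automatic when $\Theta=\mathbb R$.

**Corollary 2.1.** *If $\alpha\ge1$ and $\Theta=\mathbb R$, Theorem 2 holds on all of $\mathcal T(L)$.*

For $\alpha<1$ the same statement is false, whatever the estimator.

**Theorem 3.** *For the Poisson family and $\alpha<1$, the minimax rate on $\mathcal T(L)$ is $(\log n)^{-1/(1-\alpha)}$. It is attained by (2) with $\lambda=n^{\alpha-\eta/2}$ and $\lambda'=n^{1-\eta/2}$, where $\eta=\alpha\wedge\frac12$.*

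The upper bound is proved in Appendix B.4 and the lower bound in Appendix C.2.

## 3 Lower bounds

A Gaussian lower bound says nothing about another given family. The next result applies to each family separately.

**Theorem 4.** *For every family and every $I,L,k,d$, the minimax rate on $\mathcal T_I(L)$ is*
$$\rho_n=\begin{cases}(\log n/n)^\alpha,&\alpha\le1/2,\\ n^{-2\alpha/(2\alpha+1)},&\alpha>1/2.\end{cases}$$

The proof is in Appendices B.5 and C.2. Thus the MLE trend filter is minimax for $\alpha>1/2$. For $\alpha\le1/2$ we attain $\rho_n$ by maximizing the likelihood over a finite net. The remaining gap between $r_n$ and $\rho_n$ is a property of the estimator (2).

**Theorem 5.** *Let $\alpha\le1/2$, and consider the exponential distribution, $\psi(\theta)=-\log(-\theta)$, with $I=[-2,-1]$. There are $\theta^*\in\mathcal T_I(L)$ such that, with probability tending to one,*
$$\inf_{\lambda,\lambda'\ge0}\overline{\mathrm{KL}}(\theta^*\|\hat\theta)\ge cn^{-\alpha}\log n.$$

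This covers data-dependent tuning, and is proved in Appendix C.3. Finally, for $1/2<\alpha<1$, neither the exponent $p$ nor the power of $\bar\sigma$ in Corollary 1.1 can be lowered.

**Proposition 2.** *Consider the Poisson family with $1/2<\alpha<1$, and let $0<p'<p$. For every sufficiently small $\eta>0$ there are subsets of $\mathcal T(L)$ on which*
$$n^{-1}\sum_i\sigma_i^{p'}\le C,\qquad\omega\le Cn^{\eta/p'},\qquad\bar\sigma\asymp n^{\eta(1/p'-1/p)},$$
*and on which $\bar\sigma^{2/(2\alpha+1)}n^{-2\alpha/(2\alpha+1)}$ is a lower bound.*

The proof is in Appendix C.2.

## 4 Discussion

On bounded classes with canonical scaling, the MLE trend filter is minimax for every exponential family if and only if $\alpha>1/2$. In that range its rate persists on the larger classes $\mathcal T(L,\omega)$, where strong convexity can fail.

Some questions remain. Theorem 1 uses correct specification of (1), through (3). Its factor $t^4$ has not been optimized, so the bound of SBSM can be smaller by logarithms when a few sites carry almost all of the variance. For $\alpha\le1/2$, Theorem 5 identifies the worst case over families, and particular families can have smaller logarithmic factors.

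## A Proofs for preliminary results

Write $r=k+1$. Put $q=1/(1-\alpha)$ if $\alpha<1$, and $q=\infty$ otherwise. A *box* is a product of integer intervals in $[N]^d$ whose cardinalities differ by a factor of at most two.

The norm $\|f\|_{u,Q}$ is the $\ell_u$ norm on $Q$, and $\|Df\|_Q$ is the sum of $|(Df)_e|$ over the rows $e$ supported in $Q$. Let $\mathcal P$ be the polynomials of degree at most $k$ in each variable, and let $P_Q$ be the orthogonal projection onto their restrictions to $Q$.

### A.1 Sobolev inequalities on the lattice

**Lemma 1.** *If $Q$ is a product of intervals and $g\in\mathcal P$, then*
$$\|g\|_{\infty,Q}\le C|Q|^{-1}\|g\|_{1,Q},\qquad\|P_Qf\|_{\infty,Q}\le C|Q|^{-1}\|f\|_{1,Q}.$$
*If $Q$ is a cube of side $h\ge r$, the first bound also holds for $|g(x)|$ at all $x$ within $\ell_\infty$ distance $20h$ of $Q$.*

*Proof.* An interval of $h\ge r$ sites contains $\lfloor h/r\rfloor$ disjoint arithmetic progressions of length $r$ and step $\lfloor h/r\rfloor$. The Lagrange basis polynomials of each progression are bounded by $C$ within distance $20h$ of the interval. Averaging the interpolation formulas proves the claims about $g$ in one dimension. The first bound is trivial if $h<r$. For $d>1$, apply this to each coordinate in turn.

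Cauchy–Schwarz now gives $\|g\|_{\infty,Q}^2\le C|Q|^{-1}\|g\|_{2,Q}^2$. For $g=P_Qf$ we have $\|g\|_{2,Q}^2\le\|f\|_{1,Q}\|g\|_{\infty,Q}$, which proves the second bound. ∎

**Lemma 2.** *For every box $Q$ and every $f$,*
$$\|f-P_Qf\|_{1,Q}\le C|Q|^\alpha\|Df\|_Q,\tag{5}$$
$$\|f-P_Qf\|_{\infty,Q}\le\|f-P_Qf\|_{q,Q}\le C|Q|^{(\alpha-1)_+}\|Df\|_Q.\tag{6}$$

*Proof.* Let $\ell$ be an interval of $h$ sites, and let $\Delta$ be the univariate difference. Subtract the polynomial interpolating $f$ at the first $r\wedge h$ sites. Summing $r$ times bounds the remainder by $h^{r-1}\|\Delta^rf\|_{1,\ell}$. Lemma 1 then gives
$$\|f-P_\ell f\|_{\infty,\ell}\le Ch^{r-1}\|\Delta^rf\|_{1,\ell},\qquad\|f\|_{\infty,\ell}\le C\big(h^{-1}\|f\|_{1,\ell}+h^{r-1}\|\Delta^rf\|_{1,\ell}\big).\tag{7}$$
Write $P_Q=P_1\cdots P_d$, where $P_j$ projects along the lines in direction $j$. Each $P_j$ has $\ell_1$ operator norm at most $C$. The identity $\mathrm{Id}-P_Q=\sum_jP_1\cdots P_{j-1}(\mathrm{Id}-P_j)$ and (7) prove (5).

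For (6), assume $P_Qf=0$ and let $h$ be the shortest side of $Q$.

**Case $\alpha<1$.** Here $d\ge2$. For each full axis-parallel line $\ell$ of $Q$, set
$$F_\ell=\|\Delta^rf\|_{1,\ell}+h^{-r}\|f\|_{1,\ell}.$$
By (5), $F:=\sum_\ell F_\ell\le C\|Df\|_Q$. For every $u>0$,
$$\|f\|_{\infty,\ell}\le C\big(u^{-1/q}\|f\|_{q,\ell}+u^{r-1}F_\ell\big).$$
This is trivial for $u\le1$. For $1<u\le|\ell|$, apply (7) to $\lceil u\rceil$ consecutive sites containing the maximizer. For $u>|\ell|$, apply (7) to the whole line.

Put $s=q(d-1)/d$, so that $r-1+1/q=rs/q$. Optimizing over $u$ gives
$$\|f\|_{\infty,\ell}^s\le C\big(\|f\|_{q,\ell}^q\big)^{1-1/r}F_\ell^{1/r}.$$
Let $\ell_j(x)$ be the line through $x$ in direction $j$. Then $|f(x)|^q\le\prod_j\|f\|_{\infty,\ell_j(x)}^{s/(d-1)}$. The Loomis–Whitney inequality states that, for nonnegative $G$,
$$\sum_x\prod_jG(\ell_j(x))^{1/(d-1)}\le\prod_j\Big(\sum_{\ell\text{ in direction }j}G(\ell)\Big)^{1/(d-1)}.$$
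Combining it with Hölder's inequality over lines yields
$$\|f\|_{q,Q}^{q(1-1/d)}\le C\|f\|_{q,Q}^{q(1-1/r)}F^{1/r}.$$
Since $q(1/r-1/d)=1/r$, we get $\|f\|_{q,Q}\le CF$.

**Case $\alpha\ge1$.** If $h<8r$, use (5). Otherwise fix a site. After translation and reflection, it is the origin and $Q$ contains the sites of $[0,h/2)^d$. Let $J$ be the largest integer with $2^{J+2}r\le h/2$. Consider the lattice cubes
$$Q_0=[0,4r)^d,\qquad Q_j=[2^jr,2^{j+2}r)^d\quad(1\le j\le J),$$
and the polynomials $g_j=P_{Q_j}f$. Each site lies in at most two of these cubes. Lemma 1 on $Q_j\cap Q_{j+1}$, followed by (5), gives
$$|g_j(0)-g_{j+1}(0)|\le C|Q_j|^{\alpha-1}\big(\|Df\|_{Q_j}+\|Df\|_{Q_{j+1}}\big).$$
Similarly, $|f(0)-g_0(0)|\le C\|Df\|_{Q_0}$ and $|g_J(0)|\le C|Q|^{-1}\|f\|_{1,Q}\le C|Q|^{\alpha-1}\|Df\|_Q$. Sum these bounds, using $|Q_j|^{\alpha-1}\le|Q|^{\alpha-1}$. ∎

### A.2 Entropy bounds

**Lemma 3.** *Let $\mu$ be a finite measure on a box $Q$, and let $m\ge1$. Then $Q$ is a union of at most $4^dm$ boxes, with each site in at most $2^d$ of them, such that each box is a singleton or has measure at most $\mu(Q)/m$.*

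*Proof.* Assume $\mu(Q)>0$. Spread the mass of each site uniformly over the unit cube centered there, obtaining a measure $\tilde\mu$ on $\mathbb R^d$. For each $x\in Q$, choose a closed cube $C_x$ centered at $x$ with $\tilde\mu(C_x)=2^{-d}\mu(Q)/m$. Repeatedly select a largest cube whose center is not yet covered.

Suppose two selected cubes contain a point $z$ and their centers lie in the same orthant at $z$. Then the earlier cube contains the center of the later one, which is impossible. So the overlap is at most $2^d$, and at most $4^dm$ cubes are selected.

Let $N_j$ be the sides of $Q$ and $h$ the integer part of the half-side of $C_x$. Side $j$ of $C_x\cap Q$ has between $(h+1)\wedge N_j$ and $(2h+1)\wedge N_j$ sites, so $C_x\cap Q$ is a box. If it is not a singleton, $C_x$ contains a fraction at least $2^{-d}$ of the unit cube around each of its sites. Hence $\mu(C_x\cap Q)\le2^d\tilde\mu(C_x)=\mu(Q)/m$. ∎

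Let $\mathcal B=\{f\perp\mathcal N:\|Df\|_1\le1\}$. For $\alpha>1/2$, write $\gamma=\alpha-1/2$ and $S=\bar\sigma n^\gamma$.

**Lemma 4.**

*(a) For $u\in\{q,\infty\}$ and $1\le m\le2n$, the set $\mathcal B$ is covered by $n^{Cm}$ balls in $\ell_u$ of radius $Cn^{(\alpha-1)_+}m^{1/u-1}$.*

*(b) For $\alpha>1/2$ and $m\ge1$, it is covered by $e^{Cm}$ balls of radius $CSm^{-\alpha}$ in the norm $f\mapsto\|\sigma\odot f\|_2$.*

*Proof.* Given an ordered cover of the lattice by boxes, approximate $f$ at each site by $P_Qf$, where $Q$ is the first box containing that site. For a fixed cover by $Cm$ boxes, these approximants lie in a subspace of dimension at most $Cm$. We also use the volume bound: a ball of radius $a$ in an $s$-dimensional normed space is covered by $(1+2a/b)^s$ balls of radius $b$.

(a) Given $f\in\mathcal B$, place mass $|(Df)_e|$ at the first site of each row $e$. Lemma 3 gives a cover by $Cm$ boxes with $\|Df\|_Q\le1/m$, since singletons support no rows. By (6), the approximation error in $\ell_u$ is at most $Cn^{(\alpha-1)_+}m^{1/u-1}$. Also by (6), the approximant has norm at most $Cn^{(\alpha-1)_+}$. There are at most $n^2$ boxes, and hence at most $n^{Cm}$ covers. Apply the volume bound in each subspace.

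(b) Define a probability measure by $\mu_i=\frac12(\sigma_i^p/\|\sigma\|_p^p+1/n)$. We have $1/p+1/q=1/2$ and $1/p+(\alpha-1)_+=\gamma$. Hölder's inequality and (6) give
$$\|\sigma\odot(f-P_Qf)\|_{2,Q}\le CSa_Q,\qquad a_Q:=\mu(Q)^\gamma\|Df\|_Q.\tag{8}$$

Build a forest of boxes that does not depend on $f$. Its roots are the cover of the lattice from Lemma 3 with parameter $m$. The children of a nonsingleton box are its cover with parameter $2^{(d+1)/\gamma}$. The forest is finite because $\mu_i\ge1/(2n)$.

At depth $l$, each nonsingleton box has $\mu(Q)^\gamma\le m^{-\gamma}2^{-(d+1)l}$, and each site lies in at most $2^{d(l+1)}$ boxes. Summing over the whole forest, for $f\in\mathcal B$,
$$\sum_Qa_Q\le2^{d+1}m^{-\gamma}.$$
Starting from the roots, replace a box by its children whenever $a_Q>m^{-\gamma-1}$. At most $2^{d+1}m$ replacements occur. The final cover has at most $Cm$ boxes, and over these boxes
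$$\sum a_Q^2\le m^{-\gamma-1}\cdot2^{d+1}m^{-\gamma}=2^{d+1}m^{-2\alpha}.$$
The cover is determined by at most $Cm$ binary decisions. By (8), there are therefore $e^{Cm}$ subspaces of dimension at most $Cm$ such that each $f\in\mathcal B$ is within $C_1Sm^{-\alpha}$ of one of them. Enlarge $C_1$ so that, by (8), $\mathcal B$ also lies in the ball of radius $C_1S$ about zero.

Put $b_j=C_1S2^{-j\alpha}$. Suppose $\mathcal B$ is covered by $Z_{j-1}$ balls of radius $2b_{j-1}$, starting from $Z_0=1$. Enlarge each radius by $b_j$ and intersect the ball with each subspace for $m=2^j$. By the volume bound, each intersection is covered by $e^{C2^j}$ balls of radius $b_j$. After doubling their radii, these balls cover $\mathcal B$. Thus $Z_j\le Z_{j-1}e^{C2^j}$, and $\log Z_j\le C2^{j+1}$. ∎

## B Proofs of upper bounds

### B.1 Proof of Theorem 1

**Lemma 5 (Basic inequality).** *If $\epsilon^{\mathsf T}\delta\le\frac12\{R+K(\delta)+\tau(\delta)\}$ for all $\delta$, then (2) has a unique solution, and*
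$$K(\hat\theta-\theta^*)+\tau(\hat\theta-\theta^*)\le R+4\tau(\theta^*).$$

*Proof.* The objective at $\theta^*+\delta$, minus its value at $\theta^*$, is
$$K(\delta)-\epsilon^{\mathsf T}\delta+\tau(\theta^*+\delta)-\tau(\theta^*)\ge\tfrac12\{K(\delta)+\tau(\delta)-R\}-2\tau(\theta^*).$$
Each $K_i$ is convex with a unique minimum at zero, so the objective is coercive. It is also lower semicontinuous and strictly convex. At its minimizer the left side is nonpositive. ∎

Theorem 1 follows from Lemma 5 and the next lemma.

**Lemma 6 (Empirical process bound).** *Under the conditions of Theorem 1, put $M=n(\bar\sigma/\lambda)^{1/\gamma}$ and $R=C_0(M+t)$. With probability at least $1-4e^{-t}$,*
$$\epsilon^{\mathsf T}\delta\le\tfrac14\{R+K(\delta)+\tau(\delta)\}\qquad\text{for all }\delta.$$

*Proof.* Let $A=\{\delta:K(\delta)+\tau(\delta)\le R\}$. It suffices to show that $\sup_A\epsilon^{\mathsf T}\delta\le R/4$. Indeed, if $R<K(\delta)+\tau(\delta)<\infty$, convexity places $R\delta/\{K(\delta)+\tau(\delta)\}$ in $A$. Below, $C$ does not depend on $C_0$. Set
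$$B=4\omega t,\qquad H=\frac R{C_0\omega t^4},\qquad\text{so that}\quad BH=\frac{4R}{C_0t^3}.$$
Lemmas 1 and 2 give $\|\delta\|_\infty\le CH$ and $\|P_{\mathcal N}\delta\|_\infty\le CH$ on $A$.

**Step 1: truncation.** By (4), $Ee^{|\epsilon_i|/(2\omega)}\le3$. Hence $\|\epsilon\|_\infty\le B$ with probability at least $1-3e^{-t}$. Since $xe^{-x/(2\omega)}$ decreases for $x\ge2\omega$,
$$E|\epsilon_i|\mathbf 1\{|\epsilon_i|>B\}\le3Be^{-2t}\le3B/n.$$
Let $\xi_i$ be $\epsilon_i\mathbf 1\{|\epsilon_i|\le B\}$ minus its mean, and let $v_i=E\epsilon_i^2\mathbf 1\{|\epsilon_i|\le B\}$. Then $|\xi_i|\le2B$ and $\operatorname{Var}\xi_i\le v_i\le\sigma_i^2$. On the event $\|\epsilon\|_\infty\le B$,
$$\epsilon^{\mathsf T}\delta\le\xi^{\mathsf T}\delta+CBH\qquad(\delta\in A).\tag{9}$$

**Step 2: the loss controls the variance.** The function $e^x-1-x$ is nonnegative, and is at least $x^2/3$ for $|x|\le1$. By (3), for $|s|\le1/B$,
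$$K_i(s)\ge\log(1+v_is^2/3)\ge v_is^2/4,$$
where we used $v_is^2\le1$. Convexity extends this to
$$K_i(s)\ge\tfrac14v_i\min\{s^2,|s|/B\}\qquad(s\in\mathbb R).$$
If $f$ is a difference of two points of $A$, it follows that $\sum_iv_i\min\{f_i^2,|f_i|/B\}\le32R$. Therefore
$$\|f\|_v^2:=\sum_iv_if_i^2\le32R(1+B\|f\|_\infty).\tag{10}$$

**Step 3: nets.** Let $J=\lceil\log_2n\rceil\le3t$ and $m_j=2^jt$. For $1\le j\le J$, there is a partition of $A$ into at most $e^{Cm_j}$ cells such that the difference $f$ of any two points in a cell satisfies
$$\|f\|_\infty\le CH2^{-j},\qquad\|\sigma\odot f\|_2\le CRM^\gamma m_j^{-\alpha}+C\omega H2^{-j/2}.\tag{11}$$
To construct it, note that $\delta-P_{\mathcal N}\delta\in(R/\lambda)\mathcal B$ and $S/\lambda=M^\gamma$. Cover this component using Lemma 4(a) with $u=\infty$ and $m=2^j$, and again using Lemma 4(b) with $m=m_j$. Cover the component $P_{\mathcal N}\delta$ by $n^C$ sup-norm balls of radius $H/n$. Their weighted radius is at most $\omega H/\sqrt n$. Intersect the three covers and use $2^j\le2n$.

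Choose a point in each nonempty cell, and let $\pi_j\delta\in A$ be the point chosen in the cell of $\delta$. Set $\pi_0\delta=0$ and $f_j=\pi_j\delta-\pi_{j-1}\delta$. Each $f_j$ takes at most $e^{Cm_j}$ values. It satisfies (10) and the first bound in (11), and also the second bound when $j\ge2$.

**Step 4: chaining.** By Bernstein's inequality and a union bound, with probability at least $1-\sum_je^{-m_j}\ge1-e^{-t}$,
$$\xi^{\mathsf T}f_j\le C\big(\sqrt{m_j}\,\|f_j\|_v+Bm_j\|f_j\|_\infty\big)\le C\big(\sqrt{m_j}\,\|f_j\|_v+BHt\big)$$
for all $j$ and all $\delta\in A$. Take $C_0\ge4$ and put $m_*=\sqrt{C_0}(M+t)\ge m_1$. Using (10) at coarse levels and (11) at fine levels,
$$\sqrt{m_j}\,\|f_j\|_v\le C\begin{cases}\sqrt{m_jR}+\sqrt{tRBH},&m_j\le m_*,\\ R(M/m_j)^\gamma+\omega H\sqrt t,&m_j>m_*.\end{cases}$$
The remainder satisfies $\xi^{\mathsf T}(\delta-\pi_J\delta)\le2Bn\cdot CH2^{-J}\le CBH$. Sum the two geometric series, bound the other sums using $J\le3t$, and apply (9). This gives
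$$\begin{aligned}\sup_A\epsilon^{\mathsf T}\delta&\le C\big\{\sqrt{m_*R}+R(M/m_*)^\gamma+\sqrt{t^3RBH}+BHt^2\big\}\\&\le CR\big\{C_0^{-1/4}+C_0^{-\gamma/2}+C_0^{-1/2}+C_0^{-1}\big\}.\end{aligned}$$
The right side is at most $R/4$ when $C_0$ is large. ∎

### B.2 Proof of Proposition 1

Condition (4) and Chernoff's bound give, for fixed $g$ and $x>0$,
$$\mathbb P\big\{|\epsilon^{\mathsf T}g|>2\omega(\sqrt x\,\|g\|_2+x\|g\|_\infty)\big\}\le2e^{-x}.\tag{12}$$
Proposition 1 follows from Lemma 5 and the next lemma.

**Lemma 7.** *Let $\alpha<1$ and $t\ge\log n$. Let $\epsilon_i$ be any independent centered variables whose cumulant generating functions satisfy (4). With probability at least $1-e^{-t}$, for all $\delta$,*
$$\epsilon^{\mathsf T}\delta\le C\omega\big\{t\,n^{(\alpha-1/2)_+}\|D\delta\|_1+(\sqrt{nt}+t)\|P_{\mathcal N}\delta\|_n\big\}.$$

*Proof.* Repeatedly halve each side of the lattice as evenly as possible, until only singletons remain. This gives $O(\log n)$ nested partitions into boxes, with $|Q|\asymp n2^{-jd}$ at level $j$.

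For each nonsingleton box $Q$, consider the functions supported on $Q$ that are polynomial on each child and orthogonal to $\mathcal P$. Choose an orthonormal basis of this space, which has at most $C$ elements. Together these bases form an orthonormal basis of $\mathcal N^\perp$.

By Lemma 1, a basis vector $w$ attached to $Q$ has $\|w\|_\infty\le C|Q|^{-1/2}$. By (5), $|w^{\mathsf T}\delta|\le C|Q|^{\alpha-1/2}\|D\delta\|_Q$. The Hahn–Banach theorem gives coefficients $c_{w,e}$, vanishing unless row $e$ is supported in $Q$, such that
$$w^{\mathsf T}\delta=\sum_ec_{w,e}(D\delta)_e,\qquad|c_{w,e}|\le C|Q|^{\alpha-1/2}.$$
Hence $\delta-P_{\mathcal N}\delta=\sum_e(D\delta)_eg_e$, where $g_e=\sum_wc_{w,e}w$. Each row is supported in at most one box per level, so
$$\|g_e\|_2^2\le C\sum_{Q\supset e}|Q|^{2\alpha-1}\le Cn^{(2\alpha-1)_+}\log n,\qquad\|g_e\|_\infty\le C\sum_{Q\supset e}|Q|^{\alpha-1}\le C.$$
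Apply (12), with $x=Ct$, to the at most $dn$ vectors $g_e$ and to an orthonormal basis of $\mathcal N$. The latter vectors have sup norm at most $Cn^{-1/2}$ by Lemma 1. A union bound finishes the proof. ∎

### B.3 Proof of Theorem 2

**Lemma 8.** *Fix the family, $L$ and $\omega$. For all $\theta^*\in\mathcal T(L,\omega)$ and all $\delta$,*
$$\|P_{\mathcal N}\delta\|_n\le C\big\{1+K(\delta)/n+n^{\alpha-1}\|D\delta\|_1\big\}.$$

*Proof.* Choose $C_1$ with $\|g\|_\infty\le C_1\|g\|_1/n$ for $g\in\mathcal N$. By (5), $\|\theta^*\|_1\le CLn$. So for a large constant $T$, the set $G=\{i:|\theta_i^*|\le T\}$ omits at most $n/(2C_1)$ sites. Consequently $\|g\|_\infty\le2C_1\|g\|_{1,G}/n$ on $\mathcal N$.

By (4), each $\theta_i^*$ is at distance at least $1/\omega$ from the complement of $\Theta$. Thus the points $\theta_i^*+s$, with $i\in G$ and $|s|\le1/(2\omega)$, lie in a fixed compact subset of $\operatorname{int}\Theta$. On that set $\psi''\ge c$. By convexity, $|s|\le C\{1+K_i(s)\}$ for all $s$ and all $i\in G$.

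For $g=P_{\mathcal N}\delta$, inequality (5) now gives
$$\|g\|_{1,G}\le\|\delta\|_{1,G}+\|\delta-g\|_1\le C\{n+K(\delta)+n^\alpha\|D\delta\|_1\}.\qquad∎$$

*Proof of Theorem 2.* Take $t=\log n$. If $\alpha>1/2$, apply Lemma 6 with the auxiliary value $\Lambda=C_0\omega\log^4n$ in place of $\lambda'$. Its condition on $\lambda$ holds for large $n$, and $M\le Cnr_n$ because $\bar\sigma\le\omega$. If $\alpha\le1/2$, apply Lemma 7 and put $\Lambda=C\omega\sqrt{n\log n}$. In both cases, with probability at least $1-4/n$, for all $\delta$,
$$\epsilon^{\mathsf T}\delta\le\tfrac14\big\{Cnr_n+K(\delta)+\lambda\|D\delta\|_1+\Lambda\|P_{\mathcal N}\delta\|_n\big\}.$$
Moreover $\Lambda=o(nr_n)$ and $\lambda=c_0n^{\alpha-1}\cdot nr_n$. For large $n$, Lemma 8 therefore gives
$$\Lambda\|P_{\mathcal N}\delta\|_n\le nr_n+K(\delta)+\lambda\|D\delta\|_1.$$
Thus Lemma 5 applies with $R=Cnr_n$, whatever the value of $\lambda'\ge0$. Finally, $\tau(\theta^*)\le(c_0+1)Lnr_n$. ∎

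### B.4 Upper bound in Theorem 3

Let $\beta_i=e^{\theta_i^*}$ and $G=\{i:\beta_i>n^{\eta/2}\}$. Lemmas 1 and 2 give $\|\theta^*\|_q\le CLn^{1/q}$, so $|G|\le Cn(\log n)^{-q}$.

Here $K_i(s)=\beta_i(e^s-1-s)$. The variables $\epsilon_i\mathbf 1\{i\notin G\}$ therefore satisfy (4) with $\omega=2n^{\eta/4}$. Since $(\alpha-1/2)_+=\alpha-\eta$, Lemma 7 shows that for large $n$, with probability at least $1-1/n$,
$$\sum_{i\notin G}\epsilon_i\delta_i\le\tfrac12\tau(\delta)\qquad\text{for all }\delta.$$

For $x\ge-\beta_i$, the convex conjugate of $K_i$ satisfies
$$K_i^*(x)=(\beta_i+x)\log(1+x/\beta_i)-x\le x^2/\beta_i.$$
With probability at least $1-n\exp(-n^{\eta/2}/32)$, every $i\in G$ has $\epsilon_i\ge-\beta_i/4$. Fenchel's inequality at $x=4\epsilon_i$ then gives
$$\sum_{i\in G}\epsilon_i\delta_i\le\tfrac14K(\delta)+4\sum_{i\in G}\epsilon_i^2/\beta_i.$$
The last sum has mean $|G|$ and variance at most $3|G|$. It is thus at most $|G|+n^{3/4}$ with probability at least $1-3n^{-1/2}$. Apply Lemma 5 with $R=8(|G|+n^{3/4})$, and note that $\tau(\theta^*)\le2Ln^{1-\eta/2}$. ∎

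### B.5 Upper bound in Theorem 4

For $\alpha>1/2$, use Theorem 2. Let $\alpha\le1/2$, so that $q\le2$, and take $m=(n/\log n)^{1-\alpha}$. Apply Lemma 4(a) with $u=q$, and cover the bounded null space components by $n^C$ unit balls in $\ell_q$. This gives a finite set $\mathcal G\subset\mathcal T_I(L)$ with
$$\log|\mathcal G|\le Cm\log n=Cn\rho_n.$$
For each $\theta^*\in\mathcal T_I(L)$, some $g_0\in\mathcal G$ satisfies
$$\|g_0-\theta^*\|_2^2\le C\|g_0-\theta^*\|_q^q\le Cnm^{-\alpha q}=Cn\rho_n.$$

Let $\tilde\theta$ maximize the likelihood over $\mathcal G$. Apply (12) to all $g-g_0$ with $g\in\mathcal G$. With probability at least $1-1/n$,
$$K(\tilde\theta-\theta^*)\le K(g_0-\theta^*)+\epsilon^{\mathsf T}(\tilde\theta-g_0)\le Cn\rho_n+C\sqrt{n\rho_n}\,\|\tilde\theta-\theta^*\|_2.$$
On $I^n$, KL divergence is comparable to squared Euclidean distance. Hence $K(\tilde\theta-\theta^*)\le Cn\rho_n$. ∎

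## C Proofs for lower bounds

### C.1 A testing bound

Fix a smooth $\chi:\mathbb R\to[0,1]$, supported in $[1/8,7/8]$ and equal to one on $[1/4,3/4]$. For a cube $Q=z+[u]^d$, put
$$\varphi_Q(x)=\prod_j\chi\big((x_j-z_j-1/2)/u\big).$$
This bump vanishes outside $Q$ and equals one on a subcube of at least $3^{-d}|Q|$ sites. Its differences of order $r$ are $O(u^{-r})$, so
$$\|D\varphi_Q\|_1\le C|Q|^{1-\alpha}.\tag{13}$$

**Lemma 9.** *Suppose $\theta^0$ equals $a$ on $J$ disjoint cubes of $m$ sites each, and $v\le\psi''\le2v$ on $[a,a+h]$. Let $s$ be an integer with*
$$10\le s\le J/4,\qquad vmh^2\le\tfrac1{40}\log(J/s).$$
*Consider the parameters $\theta^0+f$, where $f$ is the sum of $h\varphi_Q$ over $s$ of the cubes. Then $\|Df\|_1\le Cshm^{1-\alpha}$. Every estimator has KL loss at least $csvmh^2$, with probability at least $1/2$, at one of these parameters.*

*Proof.* The first claim is (13). For $s\le J/4$, there is a set $\Omega$ of binary vectors of length $J$ and weight $s$, with Hamming distances at least $s/2$ and $\log|\Omega|\ge\frac15s\log(J/s)$ (Massart, 2007, Lemma 4.10). In particular $|\Omega|\ge16$.

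The corresponding parameters have squared distances at least $csmh^2$. Their KL divergences are at most $2vsmh^2\le\frac14\log|\Omega|$. By Fano's inequality, every test errs with probability at least $1/2$ at one of them.

Given an estimator, clip its entries on the cubes to $[a,a+h]$. This does not increase its loss, which is then at least $v/2$ times its squared error on the cubes. Apply the testing bound to the parameter nearest to it on the cubes. ∎

### C.2 Lower bounds in Theorems 3 and 4 and Proposition 2

Below, $m$ is always a $d$th power of an integer, and $c_1$ is a sufficiently small constant.

*Theorem 4.* Take $\theta^0\equiv a$ with $a$ interior to $I$, and take $v=\frac23\psi''(a)$ and $J\asymp n/m$.

- If $\alpha>1/2$, choose $m\asymp n^{2\alpha/(2\alpha+1)}$, $s=\lfloor J/4\rfloor$ and $h=c_1m^{-1/2}$.
- If $\alpha\le1/2$, choose $m\asymp\log n$, $s\asymp(n/m)^{1-\alpha}$ and $h=c_1$. Then $\log(J/s)\asymp\log n$.

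In both cases Lemma 9 applies, $\|Df\|_1\le Cc_1n^{1-\alpha}\le Ln^{1-\alpha}$, and $svmh^2\asymp n\rho_n$. ∎

*Theorem 3.* Take a cube $W$ with $|W|\asymp c_1n(\log n)^{-q}$, and put $\theta^0=(2\log n)\varphi_W$. By (13), $\|D\theta^0\|_1\le\frac12Ln^{1-\alpha}$. Apply Lemma 9 on the subcube where $\varphi_W=1$, with
$$m=1,\qquad J\asymp|W|,\qquad s=\lfloor J/4\rfloor,\qquad v=n^2,\qquad h=1/(10n).$$
Then $\|Df\|_1\le C$. Lemma 1 gives $\|P_{\mathcal N}(\theta^0+f)\|_n\le C(\log n)^{1-q}\to0$. So these parameters lie in $\mathcal T(L)$ for large $n$, and $svmh^2\asymp n(\log n)^{-q}$. ∎

*Proposition 2.* Take a cube $W$ with $|W|\asymp n^{1-\eta}$, and put $v=n^{2\eta/p'}$ and $\theta^0=(\log v)\varphi_W$. Then $\|D\theta^0\|_1=o(n^{1-\alpha})$. Apply Lemma 9 on the subcube where $\varphi_W=1$, with
$$J\asymp\big(n^{1/2+\eta/p'-\eta/p}\big)^{2/(2\alpha+1)},\quad m\asymp|W|/J,\quad s=\lfloor J/4\rfloor,\quad h=c_1(vm)^{-1/2}.$$
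For small $\eta$ we have $m\to\infty$. Since $1/p=\alpha-1/2$,
$$\|Df\|_1\le Cc_1J^{\alpha+1/2}v^{-1/2}|W|^{-1/p}\le Cc_1n^{1-\alpha}.$$
The null space components tend to zero as before. The variances are at most $2v$ on $W$, at least $v$ on a fixed fraction of $W$, and equal to one elsewhere. This gives the three stated bounds on $\sigma$ and $\omega$. Finally, $svmh^2\asymp J\asymp(\bar\sigma^2n)^{1/(2\alpha+1)}$. ∎

### C.3 Proof of Theorem 5

We show that a small $\lambda$ fits the largest observations, while a large $\lambda$ erases bumps of polylogarithmic size.

Let $\eta,c_1\in(0,1)$ be small constants, on which $c$ and $C$ below do not depend. Take a cube $U=[u]^d$ tiled by cubes $Q$ of $m$ sites, where
$$m^\alpha\asymp\eta\log n,\qquad|U|\asymp n^{1-\alpha}m^\alpha.$$
Put $\theta^*=-1-\sum_Q\varphi_Q$. By (13), $\theta^*\in\mathcal T_I(L)$ if the constant in the choice of $|U|$ is small enough. For large $n$, the lattice contains $U^+=[2u]^d$.

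All the means lie in $[1/2,1]$. By Chebyshev's inequality, the following hold with probability tending to one:

1. At least $\frac12n^{1-\alpha/2}$ sites have $y_i\ge\frac\alpha4\log n$.
2. $\sum_{i\in U^+}(y_i-1-\log y_i)\le C|U|$.

Work on this event. Since all $y_i>0$, the estimator exists for all $\lambda,\lambda'\ge0$. Suppose that $\mathrm{KL}(\theta^*\|\hat\theta)\le c_1|U|$ for some such pair. We derive a contradiction for large $n$.

The loss at site $i$ is $x-1-\log x$, where $x=\hat\theta_i/\theta_i^*$. Thus $K_i(s)\ge c\min\{s^2,|s|\}$. Since $|s|\le\sqrt{c_1}+\min\{s^2,|s|\}/\sqrt{c_1}$,
$$\|\hat\theta-\theta^*\|_{1,W}\le C\sqrt{c_1}\,|W|\qquad\text{for every set }W\text{ with }|W|\ge|U|.\tag{14}$$

**Step 1: $\lambda'\le2n$.** Apply (14) to the whole lattice. The average of $\hat\theta$ is at most $-1/2$, so $\|P_{\mathcal N}\hat\theta\|_n\ge1/2$. Differentiating the objective along $x\mapsto x\hat\theta$ at $x=1$ gives
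$$\tau(\hat\theta)+\sum_iy_i|\hat\theta_i|=n.$$
Hence $\lambda'\le2n$. By Lemma 1, the null space penalty is then $C$-Lipschitz in $\ell_1$.

**Step 2: $\lambda\ge c\log n$.** Optimality in coordinate $i$ gives $|y_i-\psi'(\hat\theta_i)|\le d2^r\lambda+C$. Suppose $d2^r\lambda\le\frac\alpha8\log n$. At each site in item 1 we then have $-1/\hat\theta_i\ge\frac\alpha8\log n-C$, so the loss there is at least one. This is impossible, because $|U|=o(n^{1-\alpha/2})$.

**Step 3: $\hat\theta$ has little variation on $U$.** Consider the shells $[u'+r]^d\setminus[u'-r]^d$, for $u'=u+(2l-1)r$ and $1\le l\le\lfloor u/(2r)\rfloor$. They are disjoint subsets of $U^+$. By (14), $\|\hat\theta+1\|_{1,U^+}\le C|U|$. So one shell $Z$ has $\|\hat\theta+1\|_{1,Z}\le C|U|/u$.

For the corresponding $u'$, replace $\hat\theta$ by $-1$ on $U'=[u']^d\supset U$. The objective changes as follows.

- The negative log-likelihood increases by at most $C|U|$, by item 2. Indeed, its value at site $i$ becomes $y_i$, and its minimum there is $1+\log y_i$.
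- The null space penalty increases by at most $C|U|$, by Step 1.
- Differences supported in $U'$ become zero, and those supported outside $U'$ are unchanged.
- The remaining differences are supported in $Z$. Their new absolute values sum to at most $C|U|/u$.

Optimality therefore gives $\lambda\|D\hat\theta\|_U\le C|U|+C\lambda|U|/u$. By Step 2, $\|D\hat\theta\|_U\le C|U|/\log n$.

**Step 4: the bumps are lost.** On each tile $Q$, the bump $\varphi_Q$ vanishes on a corner cube of side $\lfloor m^{1/d}/8\rfloor$. Lemma 1 on that cube gives $\|g\|_{1,Q}\le C\|\varphi_Q-g\|_{1,Q}$ for all $g\in\mathcal P$. Since $\|\varphi_Q\|_1\ge cm$, it follows that $\|\varphi_Q-g\|_{1,Q}\ge cm$. Summing over the tiles and using (14), (5) and Step 3,
$$c|U|\le\sum_Q\|\theta^*-P_Q\hat\theta\|_{1,Q}\le C\sqrt{c_1}\,|U|+Cm^\alpha\|D\hat\theta\|_U\le C(\sqrt{c_1}+\eta)|U|.$$
This is a contradiction when $c_1$ and $\eta$ are small. Hence $\mathrm{KL}(\theta^*\|\hat\theta)>c_1|U|$ for all $\lambda,\lambda'\ge0$, and $|U|$ has order $n^{1-\alpha}\log n$. ∎
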